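# Stable Topologies of the Event Horizon in Slicings of Bounded Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quadrupole perturbation is known to open the single endpoint of a spherical event horizon into a larger set, and it has been concluded that horizons with handles are generic. We determine, without linearizing the perturbation, which time slices show these handles. In every fixed slicing the spherical topology is stable. If the endpoint set has size δ, a slice of bounded slope shows no handle unless its extrinsic curvature reaches an explicit threshold of order 1/δ. Above the threshold any number of handles occurs. The two bounds agree for generic perturbations and for all quadrupoles. We also show that every multipole with L ≥ 3 that deforms the endpoint makes it two-dimensional, and we give exact dust solutions in which a dipole does so at second order.

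## I. INTRODUCTION

The topology of a spatial section of an event horizon (EH) depends on the past endpoints of its generators and on the time slicing [2]. In a spherical collapse there is only one endpoint, and all sections are spheres.

Siino [1] asked whether this situation is stable. He perturbed the Oppenheimer–Snyder spacetime linearly and found that the even parity mode with L = 2 turns the endpoint into a line or a surface. He left L > 2 open, and he expected the remaining modes to act at higher order. From the structural stability of the surface he concluded that an EH with handles is generic.

The local theory has advanced since then. Siino and Koike [3] classified the generic endpoints. Gadioux and Reall [4] described the endpoint set without a genericity assumption and classified the generic changes of its sections; see also [5]. Toroidal sections were explained by ellipsoidal wave fronts in [6,7]. In binary mergers only spheres appeared in the slicing used for the evolution [8], and a torus was obtained by reslicing [9].

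These works show that a two-dimensional endpoint set admits *some* slice with handles. To our knowledge they give no quantitative condition on that slice, and no nonlinear stability result for the topology of a collapse.

The purpose of this article is to supply both. The magnified EH of a perturbed collapse is described by one function f on the sphere. From f we compute three numbers R⁻ ≤ R⁺ ≤ Λ. Let δ be the magnification scale, and consider slices of bounded slope. Our main result, Theorem IV.1, states that as δ → 0:

- if the principal curvatures of the slice are below 1/(Λδ), the section is a single sphere;
- if they are below 1/(R⁺δ), there is no handle;
- if they may exceed 1/(R⁻δ), arbitrarily many handles occur.

Generically R⁺ = R⁻, so the threshold for handles is sharp. In particular, the endpoint set is unstable while the topology in any given slicing is stable.

Section II describes the EH near its birth. Section III computes f and treats all multipoles. Section IV proves the stability theorem, and Sec. V contains a summary and discussions.

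## II. THE ENDPOINTS OF A NEARLY SPHERICAL EVENT HORIZON

We consider spacetimes (𝓜, g_ε), where ε tends to 0 along a sequence or an interval. No field equation is imposed. We assume the following.

**(a)** Each spacetime is globally hyperbolic, with Cauchy surfaces ℝ³. The black hole region B_ε is a closed future set that contains no past-inextendible timelike curve. Its boundary H_ε is ruled by future-inextendible null geodesics, the generators.

**(b)** Every generator crosses once a smooth spacelike sphere S_ε, near which H_ε is smooth. No endpoint lies on S_ε or in its future.

**(c)** H₀ has a single endpoint o. The metrics g_ε, the spheres S_ε and the directions of the generators on them converge smoothly as ε → 0.

**(d)** There are coordinates (t,x) centred at o in which g₀ is the Minkowski metric at o, and the surfaces t = const extend to Cauchy surfaces of every g_ε.

Smoothness at late time is the usual assumption [3,4], and it is proved for spacetimes that settle to a subextremal Kerr black hole [10]. We need smooth metrics only near the part of H₀ between o and S₀. The Oppenheimer–Snyder spacetime is therefore included, with S_ε inside the star.

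First we represent the EH by the Fermat potential of [3].

**Lemma II.1.** *As ε → 0 the endpoints of H_ε converge to o, and outside any neighbourhood of o the EH is smooth up to S_ε. In a fixed coordinate box around o,*

$$B_\varepsilon=\Big\{t\ge \max_{n\in S^2}G_\varepsilon(x,n)\Big\},\tag{2.1}$$

*where G_ε → G₀ smoothly, G₀(0,n) = 0 and D_xG₀(0,n) = n.*

*Proof.* Extend the generators to null geodesics γ_{ε,n}(λ) that meet S_ε at λ = λ_*. Label them so that they converge to the geodesics γ_{0,n} leaving o at λ = 0 with tangent (1,n).

Fix a small η > 0. A broken null curve through o shows that γ_{0,n}(−η) ∈ I⁻(S₀). This condition is open, so γ_{ε,n}(−η) ∉ B_ε for small ε. Hence the part of H_ε before S_ε lies in the wave front −η < λ ≤ λ_*.

The part λ ≥ η of this front is embedded and meets no other part, because this holds for ε = 0. The EH is a closed topological hypersurface. By invariance of domain, its intersection with this part is open and closed in it, and so is all of it. This proves the first statement.

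Now fix λ₁ > 0 so small that the points γ_{ε,n}(λ₁) lie in a convex normal neighbourhood of o. In a small box, the past light cone of γ_{ε,n}(λ₁) is a smooth graph t = G_ε(x,n), with the stated limit. Each vertical line of the box starts outside B_ε and ends inside it, so it crosses H_ε once. A point below one of the cones is outside B_ε. A point of H_ε lies on some γ_{ε,n}, and hence on one of the cones. This gives (2.1). ∎

We say that the family has **profile f at scale δ = δ(ε) → 0** if there are points (t_ε,x_ε) → o such that

$$\delta^{-1}\,[G_\varepsilon(x_\varepsilon,\cdot)-t_\varepsilon]\to f\quad\text{in }C^2(S^2).$$

Moving these points by a fixed multiple of δ changes f by harmonics with L ≤ 1. A family that is smooth in ε has a profile at scale ε. If that profile contains only L ≤ 1, it can be removed, and there is a profile at scale ε². Every family has the profile 0 at a sufficiently slowly decreasing scale.

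Put (T,X) = (t − t_ε, x − x_ε)/δ. The metric δ⁻²g_ε tends to the Minkowski metric, and by Taylor's formula

$$U_\varepsilon(X,n):=\delta^{-1}[G_\varepsilon(x_\varepsilon+\delta X,n)-t_\varepsilon]\;\to\;U(X,n):=X\cdot n+f(n)\tag{2.2}$$

in C² on compact sets. Write F_ε = max_n U_ε and F = max_n U. The graph of F is a horizon in Minkowski space. It bounds a regular domain in the sense of Mess and Bonsante [11].

Let A(X) be the set of maximizers of U(X,·). At n ∈ A(X) put

$$Q=-\nabla^2U=(X\cdot n)\,\mathbb 1-\nabla^2f\ \ge 0,$$

where ∇ is the derivative on the unit sphere. For ξ ∈ ℝ³, let ξ_T be its projection to T_nS².

If Q > 0, the implicit function theorem continues the maximum to a smooth local *branch* of F. Its gradient is n and its Hessian is Q⁻¹(ξ) := ξ_T·Q⁻¹ξ_T. The corresponding branches of F_ε converge to it in C². A degenerate Q signals a caustic.

Let E_f be the closed set of X for which A(X) is not a single point with Q > 0. If n ∈ A(X) and s > 0, then A(X + sn) = {n}, and Q increases by s. Moreover, n is a critical point exactly on the line X = −∇f(n) + sn, and it is a maximizer for large s. It follows that **each n belongs to A(X) for exactly one X ∈ E_f**, namely the first point of this line at which it is a maximizer.

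**Proposition II.2.** *In the coordinates X, the endpoint set of H_ε converges to the compact set E_f in the Hausdorff distance.*

*Proof.* For a unit vector θ we have, in C²(S²),

$$r^{-1}[G_\varepsilon(x_\varepsilon+r\theta,n)-t_\varepsilon]=\theta\cdot n+O(r+\delta/r)+o(1).\tag{2.3}$$

Hence there are constants C₀ and r₀ such that the maximum is unique and nondegenerate for C₀ ≤ |X| ≤ r₀/δ. With Lemma II.1, all endpoints lie over |X| ≤ C₀. Near a point outside E_f, the function F_ε is smooth for small ε, and there is no endpoint.

Conversely, take X ∈ E_f, n ∈ A(X) and s > 0. The generator of H_ε over X + sn converges to the null line through (F(X),X) with direction n. Over X − sn this line is strictly below the graph of F. The generator therefore has its endpoint in between. ∎

Next we define the three numbers. Let **Λ** be the supremum of the eigenvalues of Q over all n ∈ A(X) and all X with at least two maximizers.

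A *pair* at X consists of distinct n₁, n₂ ∈ A(X) with Q₁, Q₂ > 0. It is *normal* if A(X) = {n₁,n₂}. These are the normal crease points of [4], near which the endpoint set is a smooth surface. For a pair and 0 < a < 1, put y = an₁ + (1−a)n₂ and

$$I_y(\xi)=\sqrt{1-|y|^2}\,\big(|\xi|^2-(y\cdot\xi)^2\big),\qquad
R=\min_{0\ne\xi\perp n_1-n_2}\frac{I_y(\xi)}{a\,Q_1^{-1}(\xi)+(1-a)\,Q_2^{-1}(\xi)}.\tag{2.4}$$

Geometrically, 1/R is the larger principal curvature of the crease along the unit timelike normal proportional to (1,y).

Let **R⁺** be the supremum of R over all pairs and all a, and **R⁻** the supremum over normal pairs and all a. An empty supremum is 0. Since |ξ_T|² = |ξ|² − (y·ξ)² at both n₁ and n₂, we have R⁻ ≤ R⁺ ≤ Λ < ∞.

**Lemma II.3.** *If every A(X) is affinely independent, then R⁺ = R⁻. This holds for a residual set of f ∈ C^∞(S²).*

*Proof.* Given a pair at X, choose e with e·n₁ = e·n₂ > e·n for the other n ∈ A(X). Move X, with initial tangent e, inside the surface on which the two branches are equal. To first order these branches grow faster than U does near the other maximizers. The pair therefore becomes normal, and R varies continuously.

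If k ≥ 2 points belong to one A(X), the 1-jets of f at these points are those of a single affine function. This condition has codimension 3k − 4, while the points have 2k parameters. By the multijet transversality theorem [12], a generic f admits neither five such points nor four coplanar ones. Three points of a sphere are never collinear. ∎

## III. THE PERTURBATION OF A SPHERICAL COLLAPSE

In this section g₀ is spherically symmetric, and the family is smooth in ε. Let k be the affine tangent of a generator of H₀, with k = (1,n) at o. Let Φ(λ) be the area radius along it.

Put ġ = ∂_εg_ε and Z = ∂_εγ_{ε,n} at ε = 0. The null condition gives (d/dλ) g₀(k,Z) = −ġ(k,k)/2. Since γ_{ε,n}(0) lies on the graph of G_ε(·,n), the profile at scale ε is

$$f(n)=-g_0(k,Z)\big|_{\lambda=0}=-g_0(k,Z)\big|_{S_0}-\tfrac12\int_0^{\lambda_*}\dot g(k,k)\,d\lambda .\tag{3.1}$$

This is the time delay used in [1].

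Every smooth f occurs. Indeed, a perturbation with compact support inside the Oppenheimer–Snyder star, before S₀, leaves the late EH unchanged and can give the integral any prescribed value. For small ε it preserves the dominant energy condition, which dust satisfies strictly.

We also need a gauge invariant formula that is valid at any order. Define the tidal matrix 𝒯 by the Jacobi equation J″ = −𝒯J. Its trace-free part is a component of the Weyl tensor.

**Proposition III.1.** *Let the family have profile f at scale δ. Suppose that, uniformly along the generators of H_ε, the trace-free part of 𝒯 is δΨ + o(δ). Suppose that the shear on S_ε is δσ + o(δ). Then*

$$(\nabla^2f)^{\rm TF}=\Phi^2\sigma\big|_{S_0}+\int_0^{\lambda_*}\Phi^2\,\Psi\,d\lambda .\tag{3.2}$$

*This determines f up to harmonics with L ≤ 1.*

*Proof.* Take X ∉ E_f with A(X) = {n}, and measure λ from the point of H_ε over X. The null second fundamental form J′J⁻¹ at that point is δ⁻¹(Q⁻¹ + o(1)). Normalize the Jacobi matrix of the generators by J = Φ(λ_*)𝟙 on S_ε. Then J → Φ𝟙 in C¹, so J′(0) → 𝟙 and J(0) = δQ + o(δ).

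Let φ solve φ″ = −½(tr 𝒯)φ with φ(0) = 0 and φ′(0) = 1. Then φ → Φ. The Wronskian W = φJ′ − φ′J satisfies

$$W'=-\delta\,\Phi^2\Psi+o(\delta),\qquad W(0)=-\delta Q+o(\delta),\qquad W^{\rm TF}\big|_{S_\varepsilon}=\delta\,\Phi^2\sigma+o(\delta).$$

Integrate, and use Q^{TF} = −(∇²f)^{TF}. The kernel of the trace-free Hessian consists of the harmonics with L ≤ 1. ∎

### A. Even parity modes

Equation (3.1) is linear and O(3)-equivariant. Thus an even parity mode of degree L, including the displacement of S_ε, gives a harmonic f of degree L.

For **L = 2**, after adding a constant, we can write f = −n·Pn. Here P has eigenvalues 0 ≤ p₂ ≤ p₃ in addition to a zero eigenvalue, and p₃ > 0. For |y| ≤ 1,

$$U(2Py,n)=y\cdot Py-(n-y)\cdot P(n-y).\tag{3.3}$$

Hence A(2Py) = (y + ker P) ∩ S², and Q is the restriction of 2P to T_nS². Each of these points 2Py has either several maximizers or a degenerate one, and every n occurs. Thus E_f = {2Py : |y| ≤ 1}, a filled ellipse with semiaxes 2p₂ and 2p₃.

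If p₂ = 0, every Q on E_f is degenerate and there is no pair. If p₂ > 0, every pair is normal and n₁ − n₂ spans ker P. For ξ ⊥ ker P we then have

$$Q_i^{-1}(\xi)=\max_{Y\in T_{n_i}S^2}\,(2\,\xi\cdot Y-2\,Y\cdot PY)=\xi\cdot(2P)^{-1}\xi ,$$

because T_{n_i}S² projects onto (ker P)^⊥. The ratio (2.4) is largest at y = 0. In both cases,

$$\Lambda=2p_3,\qquad R^+=R^-=2p_2 .\tag{3.4}$$

The next theorem settles the higher multipoles. Call f *prolate* if, up to harmonics with L ≤ 1, it equals q(e·n) for a unit vector e and a concave function q on [−1,1].

**Theorem III.2.** *Let f be a finite sum of spherical harmonics with top degree L ≥ 2. If f is prolate, then E_f is a segment and R⁺ = 0. Otherwise R⁻ > 0, and E_f is two-dimensional. In particular R⁻ > 0 for every nonzero harmonic of degree L ≥ 3, whatever its sign.*

*Proof.* Let f = q(e·n) with q concave. Since q is a polynomial of degree at least 2, it is strictly concave. The maximizers at X = −q′(z)e are the points with e·n = z, and they form a circle or a pole. These X exhaust E_f, and there is no pair.

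Conversely, suppose R⁻ = 0. We use the following result of [4, Sec. 2.2]. For a horizon that is smooth at late time in a globally hyperbolic four-dimensional spacetime, the endpoints other than normal crease points have Hausdorff dimension at most one. Applied to the graph of F, it gives dim E_f ≤ 1.

Since f is a polynomial, F and E_f are semialgebraic. The sets A(X), X ∈ E_f, cover S², and each has dimension at most one. Hence there is a regular smooth arc X(s) in E_f along which F is smooth and A(X(s)) is infinite.

For n ∈ A(X(s₀)), the function F(X(s)) − U(X(s),n) is minimal at s₀. So X′(s₀)·n = (F∘X)′(s₀). Thus A(X(s)) lies in a circle with axis X′(s). Being infinite and algebraic, it is the whole circle, and f is affine on that circle.

Let f_L be the top harmonic, regarded as a homogeneous polynomial. Let e₁, e₂ be an orthonormal basis of X′(s)^⊥. The Lth Fourier coefficient of f along the circle is a nonzero multiple of f_L(e₁ − ie₂), which must therefore vanish.

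A nonzero harmonic polynomial is not divisible by n·n, so it has finitely many zeros on the projective conic n·n = 0. Consequently X′(s) has a constant direction e. Translate the arc onto the axis ℝe. Then f is constant on infinitely many parallel circles, so f = q(e·n).

Now E_f is axisymmetric and at most one-dimensional, so its part off the axis consists of finitely many circles. At a point off the axis, the maximizers lie on one meridian and are finite in number. Therefore all but finitely many z ∈ [−1,1] maximize q(z) + sz for some s. It follows that q is concave.

Finally, a prolate harmonic must be a multiple of a Legendre polynomial P_L(e·n). For L ≥ 3, the second derivative of P_L changes sign in (−1,1). ∎

### B. Odd parity and dipole modes at higher order

By (3.1), an odd parity mode has f = 0, and a mode with L ≤ 1 only translates the endpoint. Such families have a profile at scale ε². We now show with exact solutions that a dipole can open the endpoint at this order, as was expected in [1].

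Take a marginally bound spherical dust collapse,

$$\Phi(t,r)=(9m(r)/2)^{1/3}\,(t_c(r)-t)^{2/3},$$

where m and t_c are smooth and a prime now denotes ∂_r. We require:

- for r ≤ r₁, m ∝ r³ and t_c is constant;
- for r₁ < r < r₂, m′ > 0 and t_c′ > 0;
- for r ≥ r₂, m is constant and t_c′ is positive, and constant for large r;
- t_c(r₂) − t_c(0) < 4m(r₂)/3.

The star has a homogeneous core and a Schwarzschild exterior. By the last condition, its surface crosses Φ = 2m before any singularity forms. We take this crossing sphere as S₀.

Let b(r) ∈ ℝ³ be smooth, with compact support in (r₁,r₂), and put

$$g_\varepsilon=-dt^2+(\Phi'+\Phi\omega')^2dr^2+\Phi^2e^{2\omega}d\Omega^2,\qquad e^{-\omega}=\sqrt{1+\varepsilon^2|b|^2}+\varepsilon\,b\cdot n .\tag{3.5}$$

These are quasi-spherical Szekeres solutions [13], and we take the Cauchy development of an early surface t = const. They describe dust of density ρ, where

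$$4\pi\rho=\frac{m'+3m\omega'}{\Phi^2(\Phi'+\Phi\omega')}.$$

For small ε we have ρ ≥ 0, and there is no shell crossing because Φ′/Φ ≥ m′/(3m). The first order perturbation is a pure even parity dipole. Since t is a time function and the metric is unchanged for r ≥ r₂, the EH is unchanged from S₀ onwards. Thus (a)–(d) hold with S_ε = S₀ and σ = 0.

The Weyl tensor of (3.5) is purely electric [13]. Its eigenvalue is −2𝓔 along the unit normal e_r of the shells and 𝓔 along the shells, where 𝓔 = m/Φ³ − 4πρ/3. It vanishes in the core. For r > r₁ and ε = 0,

$$\mathcal E=\frac{2m\,t_c'}{3(t_c-t)\,\Phi^2\Phi'}>0 .$$

Let ν = k^t. With all integrals taken along the generator of H₀, put

$$w(r)=\int_r^{r_2}\nu\,\Phi\,b'\,dr,\qquad P=3\int_0^{\lambda_*}\mathcal E\;w\otimes w\;d\lambda .\tag{3.6}$$

**Theorem III.3.** *The family (3.5) has the profile f = −n·Pn at scale ε². The range of P is the span of the values of b. If this span is a plane, then E_f is a filled ellipse and R⁺ = R⁻ = 2p₂ > 0.*

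*Proof.* Outside the core, the angular momentum p of a generator is O(ε). Hamilton's equations give

$$dp/dr=\nu\Phi\,\nabla\omega'+O(\varepsilon^2)=-\varepsilon\,\nu\Phi\,b'_T+O(\varepsilon^2).$$

As p = 0 on S₀, we get p = εw_T + O(ε²). The projection of e_r onto the screen of the generator is therefore e_⊥ = −εw_T/(νΦ) + O(ε²).

For a purely electric Weyl tensor, 𝒯^{TF} is 2ν² times the trace-free screen projection of the electric part. Hence

$$\mathcal T^{\rm TF}=-6\nu^2\mathcal E\,(e_\perp\otimes e_\perp)^{\rm TF}=-6\varepsilon^2\,\mathcal E\,\Phi^{-2}(w_T\otimes w_T)^{\rm TF}+O(\varepsilon^3).$$

Proposition III.1 with δ = ε shows that the first order profile has only L ≤ 1. So there is a profile at scale ε². Apply the proposition again with δ = ε², and use (∇²(w·n)²)^{TF} = 2(w_T ⊗ w_T)^{TF}. This gives f = −n·Pn, after a translation.

Finally, Pξ = 0 if and only if ξ·w vanishes on (r₁,r₂), that is, if and only if ξ·b ≡ 0. Now use (3.4). ∎

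## IV. THE STABILITY OF THE TOPOLOGY OF THE EVENT HORIZON

Fix any neighbourhood O of o inside the box of Lemma II.1. For v < 1, a **v-slice** is a smooth spacelike Cauchy surface Σ whose tangent vectors in O satisfy |dt| ≤ v|dx|.

Principal curvatures refer to the future unit normal. The sign is such that those of t = √(1+|x|²) in Minkowski space are +1. They are measured only in O.

The black hole on Σ is Ω = Σ ∩ int B_ε. When Σ ∩ H_ε is a surface bounding Ω, its total genus is the first Betti number b₁(Ω).

**Theorem IV.1.** *Let the family have profile f at scale δ, and let κ > 0.*

*(i) Suppose κΛ < 1 and v < 1. For all small ε, every v-slice with principal curvatures at most κ/δ either has Ω = ∅ or cuts H_ε in a single sphere.*

*(ii) Suppose κR⁺ < 1 and v < 1. For all small ε, on every v-slice with principal curvatures at most κ/δ, each component of Ω is simply connected.*

*(iii) Suppose κR⁻ > 1. There is v < 1 such that, for all small ε and then for every N, some v-slice has b₁(Ω) ≥ N and principal curvatures at most κ/δ in absolute value.*

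*(iv) Suppose f is a quadrupole and κΛ > 1. For all small ε there is such a slice with disconnected Ω.*

### A. Below the threshold

We first reduce the problem to a bounded region. Choose C₁ so that the part of H_ε over |X| ≤ C₀ lies to the future of the point (T,X) = (−C₁,0) and to the past of (C₁,0).

If Σ passes before the first point, Ω is empty. If Σ passes after the second, it meets each generator once, away from the endpoints. The EH is C¹ there [14], so the section is a C¹ sphere in ℝ³. Both sides of such a sphere are simply connected, and (i) and (ii) hold.

In the remaining case, Σ is a graph T = h(X) over |X| ≤ r₀/δ, with |h| ≤ C₁ + v|X|. By (2.3), we can choose r₀ and a ball 𝒟 = {|X| ≤ C₂}, independent of ε and Σ, such that

$$F_\varepsilon(X)\ge\tfrac{1+v}{2}|X|,\qquad X\cdot DF_\varepsilon(X)\ge\tfrac{1+v}{2}|X|,\qquad u:=F_\varepsilon-h>0\tag{4.1}$$

for C₂ ≤ |X| ≤ r₀/δ.

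All generators begin over 𝒟, and they are in the future of Σ once they leave it. So H_ε ∩ J⁻(Σ) lies over 𝒟. By (a), a point of Ω is reached from H_ε by a timelike curve in B_ε. This curve cannot leave the set {F_ε ≤ T < h, X ∈ 𝒟} before it meets Σ. Hence

$$\Omega=\{X\in\mathcal D: u<0\},\qquad \Sigma\cap H_\varepsilon=\{X\in\mathcal D:u=0\}.$$

The curvature bound becomes

$$D^2h(\xi,\xi)\le\kappa\,I_{Dh}(\xi)+o(1)|\xi|^2\quad\text{on }\mathcal D,\tag{4.2}$$

where o(1) is uniform in Σ.

We shall exclude critical points of high index, as in the theory of p-convex domains [15]. Morse theory was applied to smoothed horizons in [16]. The difficulty here is that F_ε may have arbitrarily degenerate singularities, and a smoothing must retain the sharp constant. We use

$$u_\beta=\beta^{-1}\log\int_{S^2}e^{\beta U_\varepsilon(X,n)}\,dn-h(X),$$

which tends uniformly to u as β → ∞.

Let ⟨·⟩ and Var be the mean and the variance for the probability measure proportional to e^{βU_ε}dn. Then

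$$D(u_\beta+h)=\langle D_XU_\varepsilon\rangle,\qquad \partial_\xi^2(u_\beta+h)=\langle\partial_\xi^2U_\varepsilon\rangle+\beta\,{\rm Var}(\partial_\xi U_\varepsilon).\tag{4.3}$$

The variance is bounded below by the Cramér–Rao argument. For a smooth vector field Y on S², put s = div Y + βYU_ε. Integration by parts gives ⟨sφ⟩ = −⟨Yφ⟩ for every function φ. In particular ⟨s⟩ = 0 and ⟨s²⟩ = −⟨Ys⟩. Expanding Var(φ + s/β) ≥ 0, we obtain

$$\beta\,{\rm Var}\,\varphi\ \ge\ \langle 2Y\varphi+YYU_\varepsilon\rangle+\beta^{-1}\langle Y\,{\rm div}\,Y\rangle .\tag{4.4}$$

**Lemma IV.2.** *Put j = 1 in case (i) and j = 2 in case (ii). There is η > 0 with the following property. If |ε| < η, β > 1/η and h comes from a slice as above, then no point of 𝒟 has both |Du_β| ≤ η and D²u_β ≤ 0 on a j-dimensional subspace.*

*Proof.* Otherwise there are sequences with ε → 0 and β → ∞, slices, points where Du_β → 0, and such subspaces. Pass to a subsequence. The points converge to some X, the subspaces to some V, and the probability measures weakly to some μ.

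By (2.2), μ is supported in A(X). By (4.3), Dh tends to y = ∫n dμ. Since |y| ≤ v < 1, the measure μ is not concentrated at one point.

Take ξ ∈ V, as a limit of vectors in the given subspaces. By (4.2) and (4.3), β Var(∂_ξU_ε) has upper limit at most κI_y(ξ). In particular the variance tends to zero, so

$$\xi\cdot n=\xi\cdot y\quad\text{on supp}\,\mu .\tag{4.5}$$

Apply (4.4) to φ = ∂_ξU_ε and pass to the limit. For every smooth Y,

$$\int\big[\,2\,\xi\cdot Y-Q(Y,Y)\,\big]\,d\mu\ \le\ \kappa\,I_y(\xi).\tag{4.6}$$

In case (i), choose Λ′ with Λ < Λ′ < 1/κ, and take Y = ξ_T/Λ′. Since A(X) has at least two points, Q ≤ Λ on it. By (4.5), the left side of (4.6) is at least (|ξ|² − (y·ξ)²)/Λ′. This contradicts κΛ′ < 1.

In case (ii), equation (4.5) confines the support of μ to a line. Thus μ has two atoms n₁ and n₂, with weights a and 1 − a, and V = (n₁ − n₂)^⊥. Neither n_i lies in V, so V projects onto each T_{n_i}S².

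If Q_i had a kernel, a large Y(n_i) in that kernel would violate (4.6) for some ξ ∈ V. So n₁, n₂ form a pair. Taking Y(n_i) = Q_i⁻¹ξ_T gives

$$a\,Q_1^{-1}(\xi)+(1-a)\,Q_2^{-1}(\xi)\le\kappa\,I_y(\xi)\quad\text{for all }\xi\in V.$$

Hence R ≥ 1/κ, which contradicts κR⁺ < 1. ∎

*Proof of (i) and (ii).* Fix a small ε and a slice. For large β, the gradient of u_β points outwards on ∂𝒟, by (4.1). By Lemma IV.2, every Morse function ũ that is sufficiently C²-close to u_β has only critical points of index less than j.

Thus 𝒟 has the homotopy type of a graph, and the negative regular sublevel sets of ũ have the homotopy types of subgraphs. Since 𝒟 is contractible, the graph is a tree. For j = 1 it is a single vertex. The components of these sublevel sets are therefore contractible, and for j = 1 there is at most one.

Every compact subset of Ω lies in such a sublevel set contained in Ω, for suitable β and ũ. Hence each component of Ω has trivial homotopy groups, and Ω is connected when j = 1. This proves (ii).

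For (i) it remains to show that {u = 0} is a surface when Ω ≠ ∅. Let u(X₀) = 0. Consider the convex hull of the vectors D_XU_ε − Dh over the maximizers at X₀, and suppose that it contains 0. Then u ≥ −C|X − X₀|² for some C > 0.

The minimum points X_β of u_β + 2C|X − X₀|² then tend to X₀, and ζ_β := Du_β(X_β) → 0. For large β, Lemma IV.2 shows that all critical points of u_β − ζ_β·X are nondegenerate minima. Its gradient points outwards on ∂𝒟, so it has only one critical point. Thus X_β is its global minimum. In the limit u ≥ 0, contrary to Ω ≠ ∅.

So the convex hull omits 0, and u increases strictly along some fixed direction near X₀. The zero set is locally a graph. Thus {u ≤ 0} is a compact contractible 3-manifold, and its boundary is a sphere. ∎

### B. Above the threshold

Cutting holes in a two-dimensional crease is the idea of [2,9]. Here we must do it with the least possible curvature.

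For any η > 0 there is a compactly supported χ with 0 ≤ χ ≤ 1, equal to 1 near the origin, such that

$$|X|\,|D\chi|+|X|^2|D^2\chi|\le\eta .\tag{4.7}$$

A slowly varying function of log|X| will do. The condition is invariant under dilations.

*Proof of (iii).* Choose a normal pair and a weight a with 1/R < κ, and choose v with |y| < v < 1. Translate so that the pair lies at X = 0 and F(0) = 0. Near the origin F = max(F₁,F₂), where F₁ and F₂ are the two branches. Put

$$h_1=aF_1+(1-a)F_2+(F_1-F_2)\,e\cdot X .\tag{4.8}$$

This function equals F on the crease, and Dh₁(0) = y. On V = (n₁ − n₂)^⊥, its Hessian at 0 is the denominator of (2.4), whatever the vector e.

The last term of (4.8) adds (n₁−n₂) ⊗ e + e ⊗ (n₁−n₂) to the Hessian. We can therefore choose e so that the I_y-orthogonal complement of V is the kernel of D²h₁(0). The principal curvatures of the graph of h₁ at 0 then lie in [0, 1/R].

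Take χ₁ and χ₂ satisfying (4.7), with χ₁ supported in a very small ball and χ₂ = 1 on the unit ball. Set

$$h=\chi_2\;y\cdot X+\chi_1\,(h_1-y\cdot X).$$

Up to errors that are as small as we please, Dh = χ₂y and D²h = χ₁D²h₁(0). So the slope is strictly less than v, and the principal curvatures are strictly less than κ in absolute value.

Define h_ε by the same formulas, using the branches of F_ε. Then h_ε → h in C², and the strict bounds hold in δ⁻²g_ε for small ε. The graph is spacelike and agrees with t = t_ε outside a compact set. Every inextendible timelike curve therefore crosses it exactly once, and it is a v-slice. It contains an open piece Γ of the crease of H_ε.

Now fix ε and N. Choose N disjoint closed discs in Γ. Choose a smooth compactly supported function ψ that is positive on their boundaries and negative at their centres. For small τ > 0, the slice h_ε + τψ obeys the same bounds, and the N boundary circles lie in Ω.

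The centres lie in the future of this slice, and so do the two generators that leave each centre. Their projections to X-space avoid Ω. They leave Γ on opposite sides, because n₁·(n₁−n₂) > 0 > n₂·(n₁−n₂). They never return to Γ, since an interior point of a generator is not a crease point.

Join the two projected generators outside 𝒟. We obtain N closed curves in the complement of Ω, and the ith curve has linking number ±δ_{il} with the lth circle. Hence b₁(Ω) ≥ N. ∎

*Proof of (iv).* Take f = −n·Pn, with the X₃-axis along the eigenvector of p₃. Then F ≥ 0. By (3.3), F(0,0,s) = s²/(4p₃) for small s.

Choose κ′ with 1/(2p₃) < κ′ < κ, and put h = χ₁κ′X₃²/2 − τ. As before, this defines a slice with the required bounds. For small τ > 0, we have F − h > 0 on the plane X₃ = 0, and F − h < 0 at two points (0,0,±s). These inequalities persist for F_ε on 𝒟, so Ω is disconnected. ∎

### C. Consequences

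**Corollary IV.3.** *Fix a smooth foliation whose leaves are spacelike Cauchy surfaces for all g_ε. For all small ε, every leaf that meets the interior of the black hole cuts the EH in a single sphere.*

*Proof.* In a small neighbourhood O, the leaves are v-slices for some v < 1, and their curvatures are bounded uniformly in ε. Choose a scale at which the profile is 0, and apply (i). ∎

The corollary applies to every sequence satisfying (a)–(d). It therefore holds on a whole neighbourhood of (g₀,S₀), and not only along smooth families.

The next statement follows from Lemma II.3, Eq. (3.4) and Theorems III.2 and IV.1.

**Corollary IV.4.** *For a generic profile with R⁻ > 0, the least curvature with which slices of bounded slope can show a handle is asymptotic to 1/(R⁻δ). Above it every number of handles is attained or exceeded. For a quadrupole, the thresholds are*

$$\frac1{2p_3\delta}\ \text{ for several black holes},\qquad \frac1{2p_2\delta}\ \text{ for handles (if }p_2>0).$$

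*For every nonzero harmonic profile of degree L ≥ 3, the threshold for handles is of exact order 1/δ.*

For the dust solutions (3.5), with b spanning a plane, these formulas hold with δ = ε² and with P given by (3.6).

## V. SUMMARY AND DISCUSSIONS

We have studied the topology of the EH near a spherical collapse without linearizing the perturbation. The magnified endpoint set converges to a set determined by one function on the sphere, which is given by an integral of the Weyl curvature.

The instability of the endpoint found in [1] extends to every multipole. Among finite sums of harmonics with top degree at least 2, only the prolate ones give a one-dimensional limit set. A dipole can produce a two-dimensional set at second order.

The conclusion that handles are generic, however, needs a qualification. A small endpoint set is strongly curved, and a slice must be curved at least as strongly to cut a hole in it. Hence the spherical topology is stable in every fixed slicing. For generic profiles, the possible number of handles jumps from zero to unbounded at the curvature 1/(R⁺δ), with no intermediate range at leading order.

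Several limitations remain.

- The slope is bounded by a fixed v < 1. Slices that become null as ε → 0 are not covered.
- For special profiles with affinely dependent maximizers, we have only the two bounds R⁺ and R⁻, which may differ.
- The convergence of the late section in (c) is an assumption for general solutions of the Einstein equations. We verified it for compactly supported perturbations of the star and for the family (3.5).
- For odd parity modes, Theorem IV.1 shows that handles need curvature of order at least ε⁻². We have not computed their second order profile. Equation (3.2) reduces that problem to the second order Weyl curvature along the generators and the shear of the late section.
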